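\documentclass{amsart}
\usepackage{amssymb}

\title[Lagrangian embeddings of non-orientable $3$-manifolds without caps]{Lagrangian embeddings of non-orientable $3$-manifolds without Lagrangian caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bl}{\mathrm{Bl}}

\begin{document}

\begin{abstract}
Yoshiyasu proved that a closed orientable connected $3$-manifold embeds in $\C^3$ as a Lagrangian of minimal Maslov number $1$ after any solid torus in it is replaced by the product of a circle and a punctured Klein bottle.
We give a direct proof which uses neither loose Legendrians nor Lagrangian caps.
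Double points are cancelled by an explicit rotation.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the question of which closed $3$-manifolds are Lagrangian submanifolds of $\R^6_{\mathrm{st}}=\C^3$.
Among the prime orientable ones, only the products of a circle and a surface occur, by work of K.~Fukaya and K.~Irie~\cite{Fu06,Ir20}.
Outside this class there are many more examples.
T.~Ekholm, Y.~Eliashberg, E.~Murphy, and I.~Smith embedded $L\#(S^1\times S^2)$ for every closed orientable connected $L$~\cite{EEMS13}, and T.~Yoshiyasu found a large non-orientable family~\cite{Yo19}.
Both results depend on the $h$-principle for Lagrangian caps~\cite{EM13}, and through it on the classification of loose Legendrians~\cite{Mu12}.
We show that Yoshiyasu's theorem needs neither.

To state it, write $N_{2g}$ for the closed non-orientable connected surface with Euler characteristic $-2g$, so that $N_0$ is the Klein bottle.
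If a torus $T$ bounds a parameterized solid torus $S^1\times D^2$ in a $3$-manifold $M$, let $M_T$ be the result of replacing $S^1\times D^2$ by $S^1\times(D^2\#N_0)$, where the connected sum is taken in the interior of $D^2$.

\begin{theorem}[Yoshiyasu \cite{Yo19}]\label{main}
For every closed orientable connected $3$-manifold $M$ and every such torus $T$, the manifold $M_T$ has a Lagrangian embedding into $\R^6_{\mathrm{st}}$ whose minimal Maslov number is $1$.
In particular, so does $L\#(S^1\times N_{2g})$ for every closed orientable connected $3$-manifold $L$ and every $g\geq0$.
\end{theorem}

The \emph{real blow-up} $\Bl_KM$ along a link $K\subset M$ is obtained by replacing each normal disk of $K$ by a M\"obius band.
As $D^2\#N_0$ is a disk with two cross-caps, $M_T$ is the blow-up along the boundary of an annulus.
It costs nothing to allow any Seifert surface.

\begin{theorem}\label{blowup}
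Let $M$ be a closed orientable connected $3$-manifold, and let $K$ be a non-empty link bounding a compact oriented surface in $M$.
Then $\Bl_KM$ has a Lagrangian embedding into $\R^6_{\mathrm{st}}$ whose minimal Maslov number is $1$.
\end{theorem}

We start from a Lagrangian immersion of $M$ with a conical edge along $K$.
We slide its double points onto the edge, cancel them there in pairs, and finally smooth the edge with M\"obius bands.
The new step is the cancellation, Proposition~\ref{spin}, which comes from the positivity of one quadratic form on the cone.
The outside results we use are classical: the immersion theorems of Gromov--Lees and Smale--Hirsch, and Weinstein's neighborhood theorem.

\begin{remark}
Several ingredients are borrowed.
The cone is one of those of R.~Schoen and J.~Wolfson~\cite{SW01}, and the M\"obius bands appear in the work of I.~Castro and A.~Lerma~\cite{CL10}.
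Our smoothing is the product with a circle of the one that S.~Nemirovski and K.~Siegel use for surfaces~\cite[Section~4.3]{NS16}; compare also~\cite{Gi86}.
The plan of using a singularity to make the Whitney trick Lagrangian is that of~\cite{EM13,EEMS13}.
Proposition~\ref{spin} is a Lagrangian suspension~\cite{ALP94}, and its mechanism is the one by which V.~Colin, E.~Ferrand, and P.~Pushkar construct a positive Legendrian loop in $J^1(S^1)$~\cite{CFP17}.
\end{remark}

\section{Proof of Theorems}

\subsection{Construction of local models}

We use coordinates $(t+iy,z)$ on $\C^3=\C\times\C^2$, where $z=(z_1,z_2)$ and $z_j=x_j+iy_j$.
The \emph{action} of a path is the integral over it of $\lambda=y\,dt+y_1dx_1+y_2dx_2$.
The flow of a Hamiltonian $F$ on $\C^2$ is written $\varphi^s_F$, with the sign convention that
\[
H_k=\tfrac12\bigl(|z_1|^2-k|z_2|^2\bigr)\quad\text{generates}\quad\varphi^s_{H_k}(z)=(e^{is}z_1,e^{-iks}z_2).
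\]
The time-one map of a Hamiltonian $\chi(t)F(z)$ on $\C^3$ is the symplectomorphism
\[
\Psi_{F,\chi}(t,y,z)=\bigl(t,\ y+\chi'(t)F(z),\ \varphi_F^{\chi(t)}(z)\bigr).
\]

For $\varepsilon\geq0$, put
\[
W_\varepsilon=\Bigl\{\Bigl(re^{i\theta},\sqrt{(r^2+\varepsilon)/2}\;e^{-2i\theta}\Bigr)\Bigm| r,\theta\in\R\Bigr\}\subset\C^2.
\]
This surface is a union of orbits of $H_2$ in the level $H_2=-\varepsilon/2$, so it is Lagrangian.
The loop $0\leq\theta\leq2\pi$ with $r$ fixed has action $\pi\varepsilon$.
For $\varepsilon>0$, the surface is a smoothly embedded M\"obius band, on which $(r,\theta)\sim(-r,\theta+\pi)$.
For $\varepsilon=0$, it is a cone $W$, parameterized by the topological embedding
\[
w\colon\C\to\C^2,\qquad w(re^{i\theta})=\bigl(re^{i\theta},\,re^{-2i\theta}/\sqrt2\bigr)\quad(r\geq0).
\]
Our model singularity is $C=\R\times W$, and its \emph{edge} is the $t$-axis.

Let $P$ be the Lagrangian plane $\{z_2=\bar z_1\}$, which is invariant under the flow of $H_1$.
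The key observation is that
\begin{equation}\label{key}
H_1=0\ \text{ on }P,\qquad H_1=|z|^2/6\ \text{ on }W.
\end{equation}
Fix a smooth function $h\colon\R\to\R$ which is negative on $(-1,1)$ and equals $|t|-1$ for $|t|\geq\frac12$.
For $a\neq0$, the Lagrangian
\[
Q_a=\{y=ah(t)\}\times P
\]
meets $C$ exactly at the points $e_\pm=(\pm1,0)$ of the edge.
These two intersections can be removed.

\begin{prop}\label{spin}
For any $a\neq0$, $b>1$, and $\delta>0$, there is a symplectomorphism $\Theta$ of $\C^3$, supported in the interior of $Y=\{|t|\leq b,\ |z|\leq\delta\}$, with $\Theta(Q_a)\cap C=\emptyset$.
\end{prop}

\begin{proof}
Let $\chi(t)$ be supported in $(-b,b)$ and equal to $1$ near $[-1,1]$.
Let $F$ be a small positive multiple of a function which is supported in $\{|z|<\delta\}$ and equals $x_1$ near $0$.
Then $|\chi'F|<|a|h$ for $|t|>1$, and $\varphi^1_F(P)$ has a positive distance $d$ from the origin.
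For $R>0$, put
\[
\Psi=\Psi_{H_1,\,Rat},\qquad\Theta=\Psi\circ\Psi_{F,\chi}\circ\Psi^{-1}.
\]
The map $\Psi$ preserves $t$, $|z|$, and $Q_a$.
Hence $\Theta$ has the required support, and each point $(t,y,z)$ of $\Theta(Q_a)$ satisfies
\[
y/a=h(t)+\chi'(t)F(z_0)/a+RH_1(z),\qquad|z|=\bigl|\varphi_F^{\chi(t)}(z_0)\bigr|
\]
for some $z_0\in P$.
Suppose that $z\in W$.
By~\eqref{key}, we have $y/a>0$ if $|t|>1$, and $y/a\geq\min h+Rd^2/6$ if $|t|\leq1$.
For large $R$ it follows that $y\neq0$, so the point is not in $C$.
\end{proof}

The second model moves a transverse intersection onto the edge.
Let $\Pi=i\R\times P$, and let $v$ be any positive multiple of $(0,w(-1))\in C$.

\begin{lemma}\label{finger}
The affine space $v+\Pi$ is transverse to $C$ at $v$.
By a change within any given neighborhood of the segment $[0,5v]$, it can be turned into a Lagrangian graph over $\Pi$ which meets $C$ only at $0$ and coincides with $\Pi$ near $0$.
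\end{lemma}

\begin{proof}
Define $p_1+ip_2=\kappa(\bar z_2-z_1)$ and $p_3=t$, with $\kappa>0$ chosen so that $p(v)=(1,0,0)$.
Then $\Pi=\{p=0\}$.
A Lagrangian complement of $\Pi$ containing $v$ gives linear Darboux coordinates $(q,p)$ with $q(v)=0$.
Write $p'=(p_2,p_3)$.
At the point $(t,w(re^{i\theta}))$ of $C$,
\[
p_1=\kappa r\bigl(\tfrac1{\sqrt2}\cos2\theta-\cos\theta\bigr),\qquad p'=\bigl(\kappa r\sin\theta\,(\sqrt2\cos\theta-1),\ t\bigr).
\]
For $r>0$, the function $p_2$ has simple zeros at $\theta=0,\pm\frac\pi4,\pi$, and $p_1<0$ at the first three.
Thus $p|_C$ is a local diffeomorphism at $v$, which is the first claim.
Moreover, on $C\cap\{p_1\geq0\}$ the map $p'$ vanishes only on the ray through $v$, and it does so transversally.
Since $q$ also vanishes on this ray, compactness and homogeneity give a constant $c>0$ with
\begin{equation}\label{cone}
|q|\leq c|p'|\quad\text{on }C\cap\{p_1\geq0\}.
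\end{equation}

Choose a smooth function $\rho$ on $[0,\infty)$ which is $0$ near $0$, is $1$ on $[1,\infty)$, and has $0\leq\rho'\leq2$.
For $\eta,R>0$, consider the graph $p=dG(q)$, where
\[
G(q)=q_1\rho(\xi),\qquad\xi=Rq_1^2+\eta^{-2}|q|^2.
\]
It agrees with $\Pi$ near $q=0$ and with $v+\Pi$ for $|q|\geq\eta$.
Since $\xi\leq1$ wherever $\rho'(\xi)\neq0$, we have on the graph
\[
p_1=\rho(\xi)+2(R+\eta^{-2})q_1^2\rho'(\xi)\in[0,5],\qquad|p'|\leq4\eta^{-2}R^{-1/2}|q|.
\]
Given $\eta$, take $R$ so large that $|p'|\leq|q|/(2c)$.
By~\eqref{cone}, the graph meets $C$ only at $0$.
Its part over $|q|\leq\eta$ is as close to $[0,5v]$ as we wish when $\eta$ is small.
\end{proof}

\subsection{Construction of a singular Lagrangian embedding}

We first state the results that we quote.
Let $V$ be a compact $3$-manifold, possibly with corners, and let $Z\subset V$ be a closed subpolyhedron.
An \emph{exact Lagrangian immersion} is an immersion $\psi\colon V\to\C^3$ together with a function $u$ such that $\psi^*\lambda=du$.
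The complex linear extension of $d\psi$ trivializes $TV\otimes\C$.

\begin{theorem}[Gromov--Lees \cite{Gr86,Le76}]\label{GL}
Fix an exact Lagrangian immersion $(\psi,u)$ near $Z$.
Passing to the trivialization gives a bijection from homotopy classes of exact Lagrangian immersions of $V$ extending $(\psi,u)$ to homotopy classes of trivializations of $TV\otimes\C$ extending the given one.
All homotopies are fixed near $Z$.
\end{theorem}

This is the relative $h$-principle for Legendrian immersions into $\R^7$; see~\cite[Section~16.1]{EM02}.
By the Smale--Hirsch theorem~\cite{Hi59}, two smooth immersions $V\to\R^6$ which agree near $Z$ are regularly homotopic relative to $Z$ if their differentials are homotopic, through monomorphisms, relative to $Z$.
Weinstein's theorem~\cite{We71} identifies a neighborhood of a Lagrangian submanifold with a neighborhood of the zero section of its cotangent bundle.
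The identification can be chosen so that given transverse Lagrangian germs, at finitely many distinct points, become fibers.
Finally, small Hamiltonian perturbations of a sheet move any of its points in any direction, so the usual general position arguments apply to exact Lagrangian immersions and their homotopies.

Let $M$ and $K$ be as in Theorem~\ref{blowup}, and orient $M$.
The Pontryagin--Thom construction for the surface bounded by $K$ gives tubular coordinates $(t,\zeta)\in K\times D^2$ and a smooth map
\[
\vartheta\colon M\setminus K\to\R/2\pi\Z\quad\text{with}\quad\vartheta=\arg\zeta\ \text{ near }K.
\]
Here each component of $K$ is parameterized by $t\in\R/2\pi\Z$.

\begin{definition}
An \emph{edged immersion} is a map $f\colon M\to\C^3$ which is a Lagrangian immersion on $M\setminus K$ and has the form
\begin{equation}\label{edge}
f(t,\zeta)=\phi\bigl(t,0,w(\zeta)\bigr)
\end{equation}
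near $K$, where $\phi$ is a symplectic embedding of a neighborhood of $K\times\{0\}$ in $T^*K\times\C^2$.
It is \emph{generic} if its only multiple points are transverse double points of $f|_{M\setminus K}$.
These are finite in number, because $f$ is locally injective.
\end{definition}

\begin{lemma}\label{start}
There is a generic edged immersion with an even number of double points.
\end{lemma}

\begin{proof}
Embed a neighborhood of $K$ in $\R^3$ as a round tube about disjoint unit circles, and let $\phi$ be the cotangent lift.
Then $\phi$ preserves $\lambda$, and along $K$ its differential is a real orthogonal matrix.
Define $f$ by~\eqref{edge} near a thin closed tube $\nu$ about $K$.
The form $f^*\lambda$ has no periods on the tori $\partial\nu$.
In a real parallelization of $M$, the trivialization given by $df$ is a map $\partial\nu\to\mathrm{GL}_3(\C)$.
Its determinant is homotopic to $e^{-i\vartheta}$, since
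\[
\det(\partial_rw,\partial_\theta w)=-\tfrac{3i}{\sqrt2}\,re^{-i\theta}.
\]
Maps from a surface to $\mathrm{GL}_3(\C)$ are classified up to homotopy by their determinants.
So this one is homotopic to $\mathrm{diag}(e^{-i\vartheta},1,1)$, and it extends over $M\setminus\nu$.
By Theorem~\ref{GL} and general position, $f$ extends to a generic edged immersion.

If the number of double points is odd, insert a Whitney kink~\cite{Wh44} in a small ball outside $\nu$.
This gives a map $f'$ which immerses $M\setminus K$ and has one more double point.
Both maps
\[
\pi_3\mathrm U(3)\to\pi_3\mathrm{SO}(6)\to\pi_3\bigl(\mathrm{SO}(6)/\mathrm{SO}(3)\bigr)
\]
are onto, because $\mathrm{SO}(6)/\mathrm U(3)=\C P^3$ has trivial $\pi_3$ and $\pi_2\mathrm{SO}(3)=0$.
Hence $df'$ can be deformed within the ball to a Lagrangian monomorphism.
Realize the latter by Theorem~\ref{GL}.
The new generic edged immersion is regularly homotopic to $f'$ relative to $\nu$, by the Smale--Hirsch theorem.
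In a generic such homotopy $M\setminus K$ misses $f(K)$, so the parity of the number of double points is preserved.
\end{proof}

\begin{prop}\label{whitney}
If a generic edged immersion $f$ has at least two double points, then there is a generic edged immersion with two fewer.
\end{prop}

\begin{proof}
We bring two double points into the position of Proposition~\ref{spin}, keeping the name $f$ after each change.
A symplectic embedding defined near a compact convex set agrees near that set with a symplectomorphism of $\C^3$: rescale it to an affine map, and cut off the Hamiltonian of this isotopy.
Applying this to $\phi$, we may assume that $f(M)$ coincides with $C$ near the segment $I=[-2,2]\times\{0\}$.

\smallskip
\emph{Step 1: sliding onto the edge.}
Let $f(m)=f(m')$ be a double point, and let $e$ be one of $e_\pm$.
Take $v$ so short that, near the segment $e+[0,5v]$, the image is $C$ and has no multiple points.
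Let $m_0=f^{-1}(e+v)$.
Choose a closed ball $B\subset M\setminus K$ with $m$ and $m_0$ in its interior, containing no preimage of a multiple point other than $m$.
There is a Weinstein neighborhood of $f(B)$ in which $f(M)$ consists of the zero section and the fiber over $m$, and in which $e+v+\Pi$ is the fiber over $m_0$.
Take an isotopy supported in the interior of $B$ which carries $m$ to $m_0$, and cut off the Hamiltonian of its cotangent lift away from the zero section.
Apply the resulting map to the fiber over $m$ alone.
This moves the double point to $e+v$, preserves its sign, and creates no others.
Lemma~\ref{finger} now moves it to $e$, where the sheet of $m'$ coincides with $e+\Pi$.

The orientation that $M$ induces on $e+\Pi$ is determined by the intersection sign of the ordered pair $(m,m')$.
Since $\dim M$ is odd, exchanging $m$ and $m'$ reverses this sign, so either orientation can be obtained.
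We slide one double point to $e_-$ and then another to $e_+$, in such a way that the two orientations of $\Pi$ are opposite.

\smallskip
\emph{Step 2: straightening an arc.}
Join the preimages of $e_-$ and $e_+$ in $M\setminus K$ by a path $\alpha$ in $M\setminus K$, and let $A$ be the action of $f\circ\alpha$.
We may assume that $A\neq0$.
Indeed, $A$ changes if we replace the sheet $e_++\Pi$ by the graph of the differential of a small bump function which is a non-zero constant near $e_+$.
Define $a\neq0$ by $a\int_{-1}^1h\,dt=A$.
Note that composing $f$ with a symplectomorphism of $\C^3$ which fixes $I$ pointwise does not change $A$.

Take a compactly supported Hamiltonian on the first factor $\C$ which is divisible by $y^2$ and is a suitable constant multiple of $y^2$ near each of $\pm1$.
Its time-one map fixes $C$ pointwise, and near $e_\pm$ it is the shear $(t,y)\mapsto(t\pm y/a,y)$.
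After composing $f$ with it, both smooth sheets through $e_\pm$ lie in $Q_a$.
Since $h'(\pm1)=\pm1$, Step~1 ensures that they induce the same orientation of $Q_a$.
With $Y$ as in Proposition~\ref{spin}, put
\[
V=Q_a\cap Y,\qquad Z=V\cap\{|t|\geq1\},\qquad\gamma=V\cap\{z=0\}.
\]
Thus $V$ is a solid cylinder with ends $Z$ and core $\gamma$.
Let $b-1$ and $\delta$ be small.
As the orientations agree, thickening an arc homotopic to $\alpha$ gives an embedding $j\colon V\to M\setminus K$ such that $f\circ j$ is the inclusion near $Z$ and misses the remaining double points.

We compare $f\circ j$ with the inclusion $V\subset\C^3$.
By the choice of $a$, the two pullbacks of $\lambda$ have primitives which agree near $Z$.
The two trivializations differ by a map $(V,Z)\to(\mathrm{GL}_3(\C),1)$, whose homotopy class is the winding number $n$ of its determinant.
Compose $f$ with $\Psi_{H_2,\chi}$, where $\chi=0$ for $t\leq-\frac12$ and $\chi=2\pi n$ for $t\geq\frac12$.
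This map preserves $C$, fixes $I$ pointwise, and is the identity for $|t|\geq\frac12$.
Along any path from $e_-$ to $e_+$, its differential is a loop in $\mathrm{Sp}(6,\R)$ homotopic to the one along the edge, namely $\mathrm{diag}(1,e^{i\chi},e^{-2i\chi})$.
The winding number therefore changes by $-n$ and becomes zero.

Theorem~\ref{GL} now gives a homotopy $(\psi_s,u_s)$ of exact Lagrangian immersions, fixed near $Z$, from $f\circ j$ to the inclusion.
Arcs in a generic one-parameter family in $\R^6$ do not cross.
So we may assume that every $\psi_s$ embeds $\gamma$, with image meeting $I$ only at $e_\pm$.
After decreasing $\delta$, the same holds for $V$.
The isotopy $\psi_s$ is generated by the function $\partial_su_s-\lambda(\partial_s\psi_s)$, which vanishes near $Z$.
Hence it extends to a Hamiltonian isotopy of $\C^3$ supported away from $I$.
Compose $f$ with its time-one map, and decrease $b$ slightly.
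Then $f(M)$ coincides with $C\cup Q_a$ near $I\cup\gamma$, and $e_\pm$ are its only multiple points there.

\smallskip
\emph{Step 3: cancellation.}
The strip $S=Y\cap\{z=0\}$ meets $C\cup Q_a$ only in $I\cup\gamma$.
Since $2+3<6$, a generic small Hamiltonian diffeomorphism supported away from $I\cup\gamma$ removes all other intersections of $f(M)$ with $S$.
As $f(M)$ is compact, decreasing $\delta$ once more gives
\[
f(M)\cap Y=(C\cup Q_a)\cap Y,
\]
with no multiple points in $Y$ except $e_\pm$.
Replace $f$ on $j(V)$ by $\Theta\circ f$, where $\Theta$ is given by Proposition~\ref{spin}.
This removes the intersections $e_\pm$ and creates no new ones.
\end{proof}

\subsection{Construction of a smooth Lagrangian embedding}

It remains to replace the cone $W$ by the M\"obius band $W_\varepsilon$.

\begin{proof}[Proof of Theorem~\ref{blowup}]
Lemma~\ref{start} and Proposition~\ref{whitney} give an injective edged immersion $f$.
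Choose $\sigma>0$ so that~\eqref{edge} and $\vartheta=\arg\zeta$ hold for $|\zeta|\leq4\sigma$.
Let $E$ be the complement of the tube $\{|\zeta|<\sigma\}$ in $M$, and fix a Weinstein neighborhood of $f(E)$.

As $\varepsilon\to0$, the bands $W_\varepsilon$ converge to $W$, smoothly away from the origin.
So over the collar $\sigma\leq|\zeta|\leq3\sigma$, the Lagrangian $\phi(K\times W_\varepsilon)$ is the graph of a closed $1$-form $\beta_\varepsilon$ which tends to $0$.
The periods of $\beta_\varepsilon$ are the changes of action, namely $0$ on longitudes and $\pi\varepsilon$ on meridians.
Therefore
\[
\beta_\varepsilon=\tfrac\varepsilon2\,d\vartheta+dk_\varepsilon,\qquad k_\varepsilon\to0\ \text{ in }C^\infty.
\]
Cutting off $k_\varepsilon$ in $2\sigma<|\zeta|<3\sigma$, we obtain a small closed $1$-form on all of $E$.
Its graph and the part $|z_1|\leq2\sigma$ of $\phi(K\times W_\varepsilon)$ fit together to give a Lagrangian immersion of $\Bl_KM$.
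For small $\varepsilon$ this is an embedding, because both pieces are embedded, and their parts outside the overlap are close to disjoint compact subsets of $f(M)$.

The core circle $r=0$ of $W_\varepsilon$ is traversed once by the flow $\varphi^s_{H_2}$, $0\leq s\leq\pi$.
This flow also transports the tangent planes, and the square of its determinant is $e^{-2is}$.
Hence the core has Maslov index $-1$.
It lies in a ball in the domain of $\phi$, so its image in $\C^3$ has the same index.
The minimal Maslov number is thus $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $S^1\times D^2$, the link $K=S^1\times\{\pm\frac12\}$ bounds the annulus $S^1\times[-\frac12,\frac12]$.
The blow-up of $D^2$ at two points is diffeomorphic to $D^2\#N_0$ relative to the boundary.
Hence $M_T\cong\Bl_KM$, and Theorem~\ref{blowup} applies.

For the second assertion, let $\Sigma_g$ be the closed orientable surface of genus $g$.
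Take $M=L\#(S^1\times\Sigma_g)$, with the solid torus given by a disk in $\Sigma_g$ and the connected sum formed away from it.
Since $\Sigma_g\#N_0\cong N_{2g}$, we get $M_T\cong L\#(S^1\times N_{2g})$.
\end{proof}

\begin{remark}
If $K$ is an unknot in a ball, then $\Bl_KM$ is the connected sum of $M$ with the non-orientable $S^2$-bundle over $S^1$.
A Lagrangian embedding of this manifold was known from~\cite{EEMS13} and Polterovich's surgery~\cite{Po91}.
Null-homologous links also appear in a related theorem of N.~Kasuya and M.~Takase, who realize them as the sets of complex tangents of smooth embeddings $M\to\C^3$~\cite{KT18}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ALP94} M.~Audin, F.~Lalonde, and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994, 271--321.

\bibitem{CL10} I.~Castro and A.~M.~Lerma, \emph{Hamiltonian stationary self-similar solutions for Lagrangian mean curvature flow in the complex Euclidean plane}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1821--1832.

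\bibitem{CFP17} V.~Colin, E.~Ferrand, and P.~Pushkar, \emph{Positive isotopies of Legendrian submanifolds and applications}, Int. Math. Res. Not. (2017), 6231--6254.

\bibitem{EEMS13} T.~Ekholm, Y.~Eliashberg, E.~Murphy, and I.~Smith, \emph{Constructing exact Lagrangian immersions with few double points}, Geom. Funct. Anal. \textbf{23} (2013), 1772--1803.

\bibitem{EM02} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{EM13} Y.~Eliashberg and E.~Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. \textbf{23} (2013), 1483--1514.

\bibitem{Fu06} K.~Fukaya, \emph{Application of Floer homology of Lagrangian submanifolds to symplectic topology}, Morse theoretic methods in nonlinear analysis and in symplectic topology, Springer, 2006, 231--276.

\bibitem{Gi86} A.~B.~Givental, \emph{Lagrangian imbeddings of surfaces and unfolded Whitney umbrella}, Funct. Anal. Appl. \textbf{20} (1986), 197--203.

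\bibitem{Gr86} M.~Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Hi59} M.~W.~Hirsch, \emph{Immersions of manifolds}, Trans. Amer. Math. Soc. \textbf{93} (1959), 242--276.

\bibitem{Ir20} K.~Irie, \emph{Chain level loop bracket and pseudo-holomorphic disks}, J. Topol. \textbf{13} (2020), 870--938.

\bibitem{KT18} N.~Kasuya and M.~Takase, \emph{Knots and links of complex tangents}, Trans. Amer. Math. Soc. \textbf{370} (2018), 2023--2038.

\bibitem{Le76} J.~A.~Lees, \emph{On the classification of Lagrange immersions}, Duke Math. J. \textbf{43} (1976), 217--224.

\bibitem{Mu12} E.~Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem{NS16} S.~Nemirovski and K.~Siegel, \emph{Rationally convex domains and singular Lagrangian surfaces in $\C^2$}, Invent. Math. \textbf{203} (2016), 333--358.

\bibitem{Po91} L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. \textbf{1} (1991), 198--210.

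\bibitem{SW01} R.~Schoen and J.~Wolfson, \emph{Minimizing area among Lagrangian surfaces: the mapping problem}, J. Differential Geom. \textbf{58} (2001), 1--86.

\bibitem{We71} A.~Weinstein, \emph{Symplectic manifolds and their Lagrangian submanifolds}, Adv. Math. \textbf{6} (1971), 329--346.

\bibitem{Wh44} H.~Whitney, \emph{The self-intersections of a smooth $n$-manifold in $2n$-space}, Ann. of Math. \textbf{45} (1944), 220--246.

\bibitem{Yo19} T.~Yoshiyasu, \emph{On Lagrangian embeddings of closed nonorientable $3$-manifolds}, Algebr. Geom. Topol. \textbf{19} (2019), 1619--1630.

\end{thebibliography}

\end{document}
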